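\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{url}

\title{Colorings, crossings, and winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}{Conjecture}

\DeclareMathOperator{\cn}{cr}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}
\maketitle

\begin{abstract}
Albertson's conjecture asserts that no graph of chromatic number $r$ can be drawn
with fewer crossings than $K_r$. Albertson, Cranston, and Fox proved it for
$7\le r\le 12$, using three theorems on the number of edges in critical graphs,
Borodin's six color theorem, and the crossing inequalities of Pach et al. We give a
short proof that needs none of these results and treats all $r\ge 7$ together. A
critical graph with few edges contains $K_{r-1}$, which Kempe chains extend to a
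drawing of $K_r$. All other critical graphs are handled by an inequality of
Hungerl\"ander, for which we include a shortened proof based on winding numbers.
\end{abstract}

\section{Introduction}

By the Four Color Theorem, a graph that needs five colors cannot be drawn in the
plane without a crossing. It is natural to ask how many crossings are forced when
more colors are needed. We write $\chi(G)$ for the chromatic number of a simple
graph $G$, and $\cn(G)$ for its {\it crossing number}, the least number of
crossings with which it can be drawn.
\smallskip

The first graphs to consider are the complete graphs. A classical drawing
(see~\cite{Guy}) shows that
\begin{equation}\label{upper}
\cn(K_r)\le Z(r):=\frac14\floor{\frac r2}\floor{\frac{r-1}2}
\floor{\frac{r-2}2}\floor{\frac{r-3}2},
\end{equation}
and the long-standing conjecture that equality holds was recently proved by
OpenAI~\cite{OAI}. In 2007 Albertson proposed that no other $r$-chromatic graph
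does better than $K_r$.

\begin{conj}[Albertson]\label{albertson}
Every graph $G$ with $\chi(G)\ge r$ has $\cn(G)\ge\cn(K_r)$.
\end{conj}

The case $r=5$ is the Four Color Theorem, and the case $r=6$ is due to Oporowski
and Zhao~\cite{OZ}. Albertson, Cranston, and Fox~\cite{ACF} settled $7\le r\le12$,
one value at a time. Their proof rests on the edge bounds for critical graphs of
Dirac~\cite{D}, Gallai~\cite{Ga}, and Kostochka and Stiebitz~\cite{KS}, on the
crossing inequalities of Pach, Radoi\v{c}i\'c, Tardos, and T\'oth~\cite{PRTT}, and
on Borodin's theorem~\cite{Bo} that $1$-planar graphs are $6$-colorable. The range
was later extended to $r\le16$ by Bar\'at and T\'oth~\cite{BT}, to $r\le18$ by
Ackerman~\cite{Ac}, to $r\le24$ by Cranston~\cite{Cr}, and to $r\le29$ by Cao and
Mehat~\cite{CM}. Sadhu~\cite{Sa} gave a computer-assisted proof for all $r\ge19$.
\smallskip

The work closest to ours is that of Hungerl\"ander~\cite{H}. He extended the
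polynomial method of~\cite{OAI} to obtain a lower bound on the crossing number of
an arbitrary graph (Proposition~\ref{linear} below). From this he deduced
Conjecture~\ref{albertson} for $r\ge18$, and with Dirac's bound for $r\ge9$. For
$r=7,8$ he relies on~\cite{ACF}.
\smallskip

Our aim is a simple proof of the theorem of Albertson, Cranston, and Fox. The
argument makes no use of the restriction $r\le12$, so we drop it.

\begin{theorem}\label{main}
If $r\ge7$ and $\chi(G)\ge r$, then $\cn(G)\ge\cn(K_r)$.
\end{theorem}

Beyond elementary facts about drawings and winding numbers, the proof quotes only
Brooks' theorem and the construction~\eqref{upper}. It has two parts. The first is
a direct redrawing argument for $r$-critical graphs with $n$ vertices and fewer
than $(r-1)(n+1)/2$ edges. This threshold is low enough to be reached in about a
page, and just high enough for Hungerl\"ander's inequality to cover all remaining
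graphs, even when $r$ is $7$ or $8$. The second part is a proof of that inequality.
Here the method belongs to~\cite{OAI,H}, and our contribution is to shorten it.
\smallskip

Section~\ref{sec2} deals with critical graphs that have few edges, and
Section~\ref{sec3} with the crossing inequality. In Section~\ref{sec4} we deduce
Theorem~\ref{main}. In Section~\ref{sec5} we also recover the sharper numerical
bounds given in~\cite{ACF} for graphs that do not contain $K_r$.

\section{Critical graphs with few edges}\label{sec2}

A graph is {\it $r$-critical} if it is not $(r-1)$-colorable but each of its proper
subgraphs is. Throughout this section $G$ is $r$-critical with $n$ vertices and $m$
edges, and $k=r-1$.

At least $k$ edges leave every nonempty proper subset $X$ of $V(G)$. To see this,
color $G[X]$ and $G-X$ with the integers modulo $k$, and add a constant to the
colors on $X$. Each of the $k$ constants must make some edge leaving $X$
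monochromatic, and each such edge is monochromatic for only one constant. In
particular, every degree is at least $k$. We call a vertex {\it low} if its degree
is exactly $k$. The {\it excess} of $G$ is
$$\epsilon(G)=\sum_{v\in V(G)}(\deg(v)-k)=2m-kn.$$
If $\epsilon(G)<k$, then any $k$ vertices include a low one.

Our first lemma could be read off from the much stronger theorem of Kostochka and
Stiebitz~\cite{KS}. We prove it directly, starting with an identification argument
familiar from proofs of Dirac's bound; compare~\cite{DKS}.

\begin{lemma}\label{clique}
Suppose that $k\ge6$ and $\epsilon(G)<k$. Then $G-u$ contains a $k$-clique for
every vertex $u$. Moreover, if $G\ne K_r$, then $G$ has two $k$-cliques with at
most one common vertex.
\end{lemma}

\begin{proof}
We use induction on $n$. We may assume that $G\ne K_r$, so $G$ contains no $K_r$.
We first prove the following.
\begin{itemize}
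\item[$(*)$] If $x$ and $y$ are nonadjacent neighbors of a low vertex $v$, then
$G-\{v,x,y\}$ contains a $k$-clique.
\end{itemize}
Delete $v$ and identify $x$ and $y$ to a new vertex $z$. A $k$-coloring of the
resulting graph would extend to $G$, so this graph has an $r$-critical subgraph
$H$. Since $G$ is critical, $H$ contains $z$. Let
$X=(V(H)\setminus\{z\})\cup\{x,y\}$. This set spans at least $|E(H)|$ edges of $G$,
and at least $k$ edges leave it because $v\notin X$. Hence
$$\epsilon(G)\ge\sum_{w\in X}(\deg(w)-k)\ge 2|E(H)|+k-k(|V(H)|+1)=\epsilon(H).$$
By induction $H-z$ contains a $k$-clique, which proves $(*)$.

Every low vertex has two nonadjacent neighbors, so $G$ has a $k$-clique $K$. Let
$v\in K$ be low, let $y$ be its neighbor outside $K$, and let $x\in K$ be
nonadjacent to $y$. By $(*)$, some $k$-clique $K'$ avoids $v$, $x$, and $y$. Put
$s=|K\cap K'|\le k-2$. Each vertex of $K\cap K'$ has degree at least $2k-s-1$, so
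$s(k-1-s)<k$. As $k\ge6$, this forces $s\le1$ or $s=k-2$. If $s=k-2$, then
$K\cup K'$ has $k+2$ vertices and misses $y$, and the number of edges leaving it is
at most
$$k(k+2)+(k-1)-(k-2)(k+1)-4(k-1)=5<k.$$
This is impossible, so $s\le1$.

Finally, suppose that some vertex $u$ lies in every $k$-clique. By $(*)$, whenever
$w$ is a low neighbor of $u$, all other neighbors of $w$ are adjacent to $u$.
Taking $w=v$ shows that $u$ is adjacent to $y$, as well as to the other $2k-2$
vertices of $K\cup K'$. Thus $u$ contributes at least $k-1$ to the excess, and all
other vertices are low. Since $G$ is connected, it follows that $u$ is adjacent to
all of them. Now $G-u$ has maximum degree $k-1\ge3$ and no $k$-clique, so it is
$(k-1)$-colorable by Brooks' theorem~\cite{Br}. Then $G$ is $k$-colorable, a
contradiction.
\end{proof}

The next lemma extends such a clique to a drawing of $K_r$. Kempe chains were used
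to find edge-disjoint paths in this way by Abu-Khzam and Langston~\cite{AL}, and
systems of edge-disjoint paths were used to compare crossing numbers in~\cite{OZ}.

\begin{lemma}\label{kempe}
If a $k$-clique $K$ of $G$ contains a low vertex, then in every drawing of $G$ at
least $\cn(K_r)$ crossings lie on edges of $K$.
\end{lemma}

\begin{proof}
Let $v\in K$ be low, let $y$ be its neighbor outside $K$, and fix a $k$-coloring of
$G-v$. The neighbors of $v$ receive distinct colors. For each
$w\in K\setminus\{v\}$ there is a path in $G-v$ from $y$ to $w$ that uses only the
colors of $y$ and $w$. Otherwise we could exchange these two colors on the
two-colored component containing $y$, and so free a color for $v$. Together with
the edge $yv$, these are $k$ edge-disjoint paths from $y$ to the vertices of $K$,
each meeting $K$ only at its end.

Perturb the paths near the internal vertices that they share, and regard each path
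as a single edge. With the edges of $K$ they form a drawing of $K_r$, in which the
edges at $y$ may cross each other and themselves. If one of them crosses itself,
cut out the loop. If two of them cross at a point $p$, exchange their parts between
$y$ and $p$ and pull them apart at $p$. Each step removes a crossing point and
creates none. We end with a drawing of $K_r$ in which every crossing lies on an
edge of $K$ and was present in the drawing of $G$.
\end{proof}

\section{A lower bound on crossing number}\label{sec3}

Euler's formula gives $\cn(G)\ge m-3n+6$. This is the case $d=2$ of the following
inequality, which we state with a degree hypothesis that costs us nothing.

\begin{proposition}[Hungerl\"ander~\cite{H}]\label{linear}
If $G$ has $n$ vertices, $m$ edges, and minimum degree at least $d\ge2$, then
\begin{equation}\label{lin}
\cn(G)\ge\binom d2\left(m-(d+1)n+\binom{d+2}2\right).
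\end{equation}
\end{proposition}

The plan is to evaluate polynomials at crossings, to bound the rank of this
evaluation by orthogonality, and to study its kernel by dividing out linear
factors. This plan comes from~\cite{OAI}. The spaces $\Lambda$ and $M$ below,
Lemma~\ref{sharp}, and the outline of Lemma~\ref{zero} come from~\cite{H}. We
depart from~\cite{H} by working throughout with functions on the cells of the
drawing, whose additive constant is left as an unknown. A single
identity,~\eqref{walk}, then replaces the cycle pairing lemma of~\cite{OAI}, the
``trivial motions'' of~\cite{H} are not needed, and the inductive step becomes a
change of variables. We also replace an inner induction at each vertex by a
triangular matrix.
\smallskip

Let $S_d$ be the space of real symmetric polynomials $\varphi(x,y)$ of degree at
most $d$ in each variable. It has dimension $\binom{d+2}2$ for $d\ge0$, and we put
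$S_d=0$ for $d<0$. Let $\ell_t=(x-t)(y-t)$, and let $\ell_B=\prod_{t\in B}\ell_t$
for a finite set $B$ of real numbers. By symmetry, a polynomial in $S_d$ that
vanishes when $x=t$ is divisible by $\ell_t$. If $|B|=d+2$, then
$\ell_{B\setminus\{s,t\}}$ is nonzero at the pair $\{s,t\}$ and zero at every other
pair of distinct elements of $B$. So these products form a basis of $S_d$, and only
the zero element of $S_d$ vanishes at all pairs from $B$.

For a linear map $A\colon S_d\to S_{d-2}$, define a linear map
$A^\sharp\colon S_{d-2}\to S_d$ by
$$(A^\sharp\psi)(s,t)=\bigl(A(\ell_s\ell_t\psi)\bigr)(s,t).$$

\begin{lemma}\label{sharp}
Every linear map $S_{d-2}\to S_d$ equals $A^\sharp$ for exactly one $A$.
\end{lemma}

\begin{proof}
We may assume that $d\ge2$. If $A^\sharp=0$ and $|B|=d$, then $A\ell_B\in S_{d-2}$
vanishes at all pairs from $B$, so $A\ell_B=0$. These $\ell_B$ span $S_d$, so
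$A=0$. Thus $A\mapsto A^\sharp$ is an injective linear map between spaces of equal
dimension.
\end{proof}

Fix a drawing of $G$ with $\cn(G)$ crossings. As usual, we may assume that the
edges are polygonal arcs, that two edges cross at most once, and that edges with a
common end do not cross. A {\it cell} is a component of the complement of the
drawing. Name the vertices $1,\dots,n$, orient the edges, and write
$\varphi(e)=\varphi(i,j)$ for an edge $e=ij$. Note that $\ell_i(f)=0$ exactly when
$i$ is an end of $f$.

A {\it potential of degree $d$} consists of a linear map
$A_C\colon S_d\to S_{d-2}$ for each cell $C$ and a polynomial $F_e\in S_{d-2}$ for
each edge $e$, subject to one rule:
\begin{center}
when we step over $e$ from right to left, $A_C\varphi$ increases by
$\varphi(e)F_e$.
\end{center}

\begin{lemma}\label{zero}
Let $G$ have minimum degree at least $d$. A potential of degree $d$ is zero if
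\begin{enumerate}
\item[\rm(i)] $F_f(e)=0$ whenever $e$ and $f$ cross, and
\item[\rm(ii)] $(A_C^\sharp\psi)(i,y)\equiv0$ for every vertex $i$, cell $C$ at
$i$, and $\psi\in S_{d-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$. For $d<2$ we have $S_{d-2}=0$, so let $d\ge2$. Let $C$ be
a cell at a vertex $i$. We will show that
\begin{equation}\label{local}
(A_C\varphi)(i,y)\equiv0
\end{equation}
for all $\varphi\in S_{d-1}$. The left side has degree at most $d-2$ in $y$, so it
vanishes as soon as it has $d-1$ zeros.

If $\varphi=\ell_i\ell_B$ with $|B|=d-1$, then every element of $B$ is a zero,
by~(ii). Hence \eqref{local} holds for all multiples of $\ell_i$ in $S_d$.

Next list the neighbors of $i$ cyclically as $\dots,j_0,j_1,\dots$, in the order of
their edges around $i$, with $C$ lying between $ij_0$ and $ij_1$. For $0\le a<d$
let $B_a=\{j_{a-d+2},\dots,j_a\}$, and consider $\varphi=\ell_{B_a}$. Given
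$j\in B_a$, walk from $C$ around $i$ to the edge $e=ij$, stepping only over edges
from $i$ to $B_a$. Then walk alongside $e$ to a cell $C'$ at $j$. Every edge $f$
that we step over has $\varphi(f)=0$ or $F_f(e)=0$. Therefore
$(A_C\varphi)(e)=(A_{C'}\varphi)(e)$, and this is $0$ by the previous paragraph
applied at $j$, since $\ell_j$ divides $\varphi$. We have found $d-1$ zeros, so
\eqref{local} holds for each $\ell_{B_a}$.

The number $\ell_{B_a}(i,j_{b+1})$ is zero for $0\le b<a$, and it is nonzero for
$b=a$ because $\deg(i)\ge d$. Thus the $d$ polynomials $\ell_{B_a}(i,y)$ form a
basis of the polynomials in $y$ of degree less than $d$. So every
$\varphi\in S_{d-1}$ is a linear combination of the $\ell_{B_a}$ plus a multiple of
$\ell_i$, and \eqref{local} follows.

Apply \eqref{local} with $\varphi=1$ on both sides of an edge $e=ij$, at each of
its ends. This shows that $F_e$ vanishes when $x=i$ and when $x=j$, so
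$F_e=\ell_i\ell_jF'_e$ with $F'_e\in S_{d-4}$. By Lemma~\ref{sharp}, there are
unique maps $A'_C\colon S_{d-2}\to S_{d-4}$ such that $(A'_C)^\sharp$ is the
restriction of $A_C$ to $S_{d-4}$. Since $\ell_s(e)\ell_t(e)=(\ell_i\ell_j)(s,t)$,
the operation $\sharp$ takes the map $\varphi\mapsto\varphi(e)F'_e$ to the map
$\psi\mapsto\psi(e)F_e$. Hence the $A'_C$ and $F'_e$ form a potential of degree
$d-2$. It satisfies (i) because crossing edges have no common end, and it
satisfies (ii) by~\eqref{local}. By induction every $F'_e$ is zero, and hence so is
every $F_e$.

Thus all the $A_C$ equal one map $A$. By (ii), each $A^\sharp\psi$ vanishes for
$n>d$ values of $x$. So $A^\sharp=0$, and $A=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
For a tuple $X=(X_1,\dots,X_n)$ of one-variable polynomials of degree at most $d$,
define $DX\in\mathbb R^{E(G)}$ by $(DX)(e)=X_j(i)-X_i(j)$, where $e$ is oriented
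from $i$ to $j$. Let $M$ be the kernel of $D$, and let $\Lambda$ be the orthogonal
complement of its image. Then
\begin{equation}\label{index}
\dim\Lambda-\dim M=m-(d+1)n.
\end{equation}

Let $z\in\Lambda$ and $\varphi\in S_d$. Taking $X_i(y)=\varphi(i,y)$ and all other
$X_j=0$ shows that the flow $e\mapsto\varphi(e)z(e)$ is conserved at $i$. So this
flow is a linear combination of closed curves, and it has a winding number
$w_C(\varphi z)$ around each cell $C$. For each $\psi\in S_{d-2}$ we therefore
obtain a potential
\begin{equation}\label{basic}
A_C\varphi=w_C(\varphi z)\,\psi,\qquad F_e=z(e)\,\psi.
\end{equation}
These potentials and the constant ones (those with all $F_e=0$) span a space $\Pi$
of dimension $\binom d2\bigl(\dim\Lambda+\binom{d+2}2\bigr)$.

Given a potential in $\Pi$ and $\psi\in S_{d-2}$, put
$X_i^\psi(y)=(A_C^\sharp\psi)(i,y)$, where $C$ is a cell at $i$. The choice of $C$
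does not matter, since $\ell_i$ vanishes on the edges at $i$. Walking alongside an
edge $e=ij$ gives
\begin{equation}\label{walk}
(DX^\psi)(e)=\sum_{f\text{ crossing }e}\kappa(e,f)\,\psi(f)\,F_f(e),
\end{equation}
where $\kappa(e,f)=\pm\ell_i(f)\ell_j(f)\ne0$, and the sign records the direction
of the crossing.

Let $T$ be the set of the $2\cn(G)$ ordered pairs of crossing edges. Multiply
\eqref{walk} by $z(e)$, where $z\in\Lambda$, and sum over $e$. The left side
becomes $0$, so
$$\sum_{(e,f)\in T}\kappa(e,f)\,\widetilde F_e(f)\,F_f(e)=0$$
whenever $\widetilde F$ comes from a potential of the form~\eqref{basic}. By
linearity this holds for any two potentials in $\Pi$. So the vectors
$(F_f(e))_{(e,f)\in T}$ form a subspace of $\mathbb R^T$ that is orthogonal to
itself under a nondegenerate bilinear form, and its dimension is at most
$|T|/2=\cn(G)$. Hence the potentials in $\Pi$ that satisfy (i) form a subspace
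$\Pi_0$ of codimension at most $\cn(G)$.

For a potential in $\Pi_0$, equation \eqref{walk} says that $\psi\mapsto X^\psi$ is
a linear map from $S_{d-2}$ to $M$. By Lemma~\ref{zero}, this map determines the
potential. Therefore
$$\binom d2\left(\dim\Lambda+\binom{d+2}2\right)-\cn(G)\le\dim\Pi_0
\le\binom d2\dim M,$$
and \eqref{lin} follows from~\eqref{index}.
\end{proof}

\section{Albertson's conjecture for $r\ge7$}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{main}]
Passing to a subgraph, we may assume that $G$ is $r$-critical, with $n$ vertices
and $m$ edges. If $\epsilon(G)<r-1$, then Lemma~\ref{clique} gives an
$(r-1)$-clique. It contains a low vertex, so Lemma~\ref{kempe} finishes the proof.
We may therefore assume that
$$2m-(r-1)n\ge r-1.$$
By \eqref{upper} it is enough to show that $\cn(G)\ge Z(r)$. Since $G$ has minimum
degree at least $r-1$, inequality \eqref{lin} is available for $2\le d\le r-1$.

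{\bf Case 1:} $r=2h+1$ with $h\ge3$. Taking $d=h-1$ in \eqref{lin} gives
\begin{equation}\label{odd}
\cn(G)\ge\binom{h-1}2\left(h+\binom{h+1}2\right)=Z(r)+(h-3)\binom h2\ge Z(r).
\end{equation}

{\bf Case 2:} $r=2h$ with $h\ge4$. Divide \eqref{lin} by $\binom d2$, and add the
results for $d=h-2$ and $d=h-1$. This gives
$$\frac{4\cn(G)}{(h-1)(h-3)}\ge2m-(2h-1)n+h^2\ge h^2+2h-1.$$
Since $Z(r)=h(h-1)^2(h-2)/4$, we obtain
\begin{equation}\label{even}
\cn(G)\ge Z(r)+\frac{(h-1)(2h^2-9h+3)}4.
\end{equation}
The last term is $-3/4$ for $h=4$ and is positive for $h\ge5$. As $\cn(G)$ and
$Z(r)$ are integers, $\cn(G)\ge Z(r)$.
\end{proof}

\section{Concluding remarks}\label{sec5}

For $r$-chromatic graphs that do not contain $K_r$, the lower bounds stated
in~\cite{ACF} for $r=8,\dots,12$ are $20$, $41$, $69$, $104$, and $153$, each a
little larger than $\cn(K_r)$. Our argument gives these as well. For $r=8$ alone we
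quote one more standard fact~\cite{PT}: a graph on $n\ge3$ vertices that is drawn
with at most one crossing on each edge has at most $4(n-2)$ edges.

\begin{proposition}
Suppose that $\chi(G)\ge r$ and $G$ does not contain $K_r$. For $r=8,9,10,11,12$,
the crossing number of $G$ is at least $21$, $42$, $69$, $120$, $177$,
respectively.
\end{proposition}

\begin{proof}
Again we may assume that $G$ is $r$-critical. If $\epsilon(G)<r-1$, then
Lemma~\ref{clique} gives two edge-disjoint $(r-1)$-cliques $K$ and $K'$. In any
drawing at least $\cn(K_r)$ crossings lie on edges of $K$, by Lemma~\ref{kempe},
and at least $\cn(K_{r-1})$ others are between edges of $K'$. Inequality
\eqref{lin} with $d=\lfloor(q-1)/2\rfloor$ gives $\cn(K_q)\ge Z(q)$ for $q\ge5$. So
$\cn(G)$ is at least $Z(r)+Z(r-1)$, which equals $27$, $54$, $96$, $160$, $250$ in
the five cases.

Now let $\epsilon(G)\ge r-1$. For $r=9,11,12$ the claim follows from \eqref{odd}
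and~\eqref{even}. For $r=10$, inequality \eqref{even} gives $68$. It was obtained
from a weighted average of two lower bounds that are both multiples of $3$, so one
of them is at least $69$. For $r=8$, delete an edge with at least two crossings as
long as more than $4(n-2)$ edges remain, and then apply Euler's bound. This gives
$\cn(G)\ge2m-7(n-2)=\epsilon(G)+14\ge21$.
\end{proof}

The coloring argument of Section~\ref{sec2} cannot be replaced by the bound on the
minimum degree alone. For example, the cube with both diagonals added in each face
is $6$-regular and is drawn with $6$ crossings, while $\cn(K_7)=9$. Our proof also
does not reach $r=5$ or $r=6$, where $2m\ge(r-1)(n+1)$ is too weak to make the
right side of \eqref{lin} positive for large $n$.

\end{document}
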